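\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Discriminant forms of quadratic lattices over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\tf}{\mathfrak t}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

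\section*{Introduction}

Much of the work with even lattices over $\ZZ$ is done in finite groups. To
a lattice $L$ one attaches its discriminant form $D(L)=L^\#/L$, and questions
about $L$ are turned into questions about $D(L)$. The method depends on the
answers to the following problems.

1. Existence. Given a finite quadratic module $D$, a rank and a signature, is
there a lattice with these invariants?

2. Genera. How many genera have these invariants?

3. Uniqueness. How many pairs, formed by a lattice $L$ in a given genus and
an isometry $D\to D(L)$, are there up to isomorphism?

4. Embedding. When is a given lattice a primitive sublattice of a unimodular
one with a given rank and signature?

Over $\ZZ$, Wall [W1] showed that every finite quadratic module is a
discriminant form. See also Durfee [D] and, for explicit lattices, Zhu [Z].
Problems 1, 2 and 4 were settled by Nikulin [N, 1.10.1, 1.9.4, 1.12.2], who
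also gave sufficient conditions for the answer to problem 3 to be one.
Miranda and Morrison [MM] solved problem 3 for all indefinite lattices of
rank at least 3.

Over other number fields, finite quadratic modules are the data from which
Weil representations of Hilbert modular groups are built (Boylan [B]), but
less is known about the lattices behind them. The case $D=0$ is that of even
unimodular lattices, studied by Wall [W2], Brzezi\'nski, Granath and Lemurell
[BGL] and Kirschmer [Ki], among others. The closest earlier work on general
$D$ is by Lannes [L], who studied the Witt group of finite quadratic modules
over a ring of integers and the map into it from the Witt group of the field.
Witt equivalence forgets the rank, so this does not decide problem 1. A
hermitian version of the count of Miranda and Morrison is due to Brandhorst
and Hofmann [BH]. We know of no earlier solution of the four problems over a
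general number field.

There are two difficulties. The proofs over $\ZZ$ use a list of the
indecomposable 2-adic forms and of the relations between them, and the
corresponding classification is far more complicated when 2 ramifies
[OM, 93:28]. Also, over $\ZZ$ the determinant of $L$ is $\pm|D(L)|$, while in
general $D(L)$ determines only an ideal, so that units and ideal classes
intervene.

We solve problems 1, 2 and 4 over every number field, and problem 3 for all
indefinite lattices of rank at least 3. Nothing is assumed about the dyadic
primes or the class number. The main result is Theorem 2.1. For even lattices
it takes the form of Theorem 2.2, where, apart from an elementary condition
on the rank, the only requirement is that finitely many Gauss sums
\[
\sum_{x\in D}e^{2\pi i\Tr(\lambda q(x))}
\]
lie on prescribed rays. Problems 3 and 4 are answered by Theorems 5.2 and 6.1.

The proofs use no Jordan splittings. We glue two local lattices with the same
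discriminant form into a unimodular lattice, as Nikulin does for embeddings,
and apply Kneser's form of Witt's theorem there. The spinor norms needed for
problem 3 are read off from explicit elements of the Clifford algebra.

\medskip

We now fix the notation. Let $F$ be a number field with ring of integers
$\OO$, different $\dd$ and class group $\Cl$. We write $v$ for a place, $\pp$
for a prime, $\pi$ for a prime element of $\OO_\pp$ and $(\cdot,\cdot)_v$ for
the Hilbert symbol. At each $\pp$ we fix a unit $\Delta=1-4\rho$, with
$\rho\in\OO_\pp$, such that $F_\pp(\sqrt\Delta)$ is the unramified quadratic
extension. Thus $(a,\Delta)_\pp=(-1)^{\ord a}$. We put $e(z)=e^{2\pi iz}$.

Quadratic spaces $(V,q)$ are regular, and $b(x,y)=q(x+y)-q(x)-q(y)$. The
space with form $\sum a_ix_i^2$ is $[a_1,\ldots,a_n]$, and its determinant
$dV$ is the square class of $a_1\cdots a_n$. By $V(\lambda)$ we mean $V$ with
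the form $\lambda q$. A \emph{signature} of rank $n$ is a family $s=(s_v)$ of
integers, indexed by the real places, with $|s_v|\le n$ and
$s_v\equiv n\pmod2$. For a space, $s_v$ is the number of $a_i$ that are
positive at $v$ minus the number that are negative.

We fix a fractional ideal $\af$. A \emph{lattice} is a finitely generated
$\OO$-module $L$ which spans a quadratic space and satisfies
$q(L)\subseteq\af$. For $\af=\OO$ these are the even lattices, and
$\af=\dd^{-1}$ is the usual choice for Weil representations. We put
\[
L^\#=\{x\in FL\mid b(x,L)\subseteq\af\},\qquad D(L)=L^\#/L,\qquad dL=d(FL),
\]
and call $L$ \emph{unimodular} if $D(L)=0$. A \emph{finite quadratic module}
is a finite $\OO$-module $D$ with a map $q:D\to F/\af$ such that
$q(ax)=a^2q(x)$ and the polar form $b$ is $\OO$-bilinear and nondegenerate.
Each $D(L)$ is one. The same terms are used over $\OO_\pp$, with the ideal
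$\af_\pp$, of which we fix a generator $c_\pp$. A finite quadratic module is
the orthogonal sum of its primary parts $D_\pp$, and $D(L)_\pp=D(L_\pp)$. We
write $\ell_\pp$ for the least number of generators of $D_\pp$.

Besides class field theory and standard results from [OM], we use Hecke's
theorem that $\dd$ is a square in $\Cl$ [H, \S63], and the following two
groups of facts.

Let $M$ be a unimodular lattice over $\OO_\pp$, with $\af_\pp=\OO_\pp$. Let
$H$ and $A$ be the binary lattices with forms $xy$ and $x^2+xy+\rho y^2$, so
that $dH=-1$ and $dA=-\Delta$. By [Kn, \S\S4, 12, 15]:

(K1) If $M$ has rank $2m$ then $M\cong H^m$ or $M\cong H^{m-1}\perp A$. The
Witt index of $M/\pp M$ is $m$ or $m-1$, respectively.

(K2) Every isometry between two direct summands of the module $M$ extends to
an element of $O(M)$.

(K3) If $M$ has rank $>4$ then $O(M)$ is generated by the symmetries $\tau_x$
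with $x\in M$ and $q(x)$ a unit.

Put $\psi_v(x)=e(-\Tr x)$ for infinite $v$, and $\psi_\pp(x)=e(\{\Tr x\}_p)$
for $\pp\mid p$, where $\Tr$ is the local trace and $\{\cdot\}_p$ is the
$p$-adic fractional part. The largest ideal on which $\psi_\pp$ is trivial is
$\dd_\pp^{-1}$. Weil [We, nos.\ 24--30] attaches to $\psi_v$ a character
$\gamma_v$ of the Witt group of $F_v$, with these properties:

(W1) $\gamma_v(V)=e(-s_v/8)$ if $v$ is real, and $\gamma_v=1$ if $v$ is
complex.

(W2) $\gamma_v([1,-a,-a',aa'])=(a,a')_v$.

(W3) Let $\Lambda$ be a finitely generated $\OO_\pp$-module spanning $V$,
with $q(\Lambda)\subseteq\dd_\pp^{-1}$, and let
$\Lambda'=\{x\mid b(x,\Lambda)\subseteq\dd_\pp^{-1}\}$. Then
\[
\gamma_\pp(V)=|\Lambda'/\Lambda|^{-1/2}
\sum_{x\in\Lambda'/\Lambda}\psi_\pp(q(x)).
\]

(W4) $\prod_v\gamma_v(V_v)=1$ for every space $V$ over $F$.

\section{Preliminary results}

The statement of the main theorem uses only Lemma 1.2 and Definition 1 from
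this section.

\subsection{Gluing and lifting}

The next two lemmas are the constructions of [N, \S1.6] and [W1]. The first
holds over both $\OO$ and $\OO_\pp$.

\begin{lemma}
Let $L,K$ be lattices. The unimodular lattices $M$ on $FL\perp FK$ with
$M\cap FL=L$ and $M\cap FK=K$ correspond bijectively to the isometries
$\varphi:D(L)(-1)\to D(K)$, by
\[
M_\varphi=\{x+y\mid x\in L^\#,\ y\in K^\#,\ \varphi(x+L)=y+K\}.
\]
\end{lemma}

\begin{proof}
The form $q$ vanishes on the graph of $\varphi$ in $D(L)\perp D(K)$. An
element $(x,y)$ is orthogonal to the graph iff $b(y-\varphi x,\varphi z)=0$
for all $z$, that is, iff $y=\varphi x$. So $M_\varphi$ is unimodular. It has
the required intersections because $\varphi$ is bijective.

Conversely, let $M$ be given. As $L$ is a direct summand of $M$, the
restriction map $M=\operatorname{Hom}(M,\af)\to\operatorname{Hom}(L,\af)=L^\#$
is onto. This map is the orthogonal projection, and its kernel is $K$. Hence
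$M/(L\perp K)$ projects isomorphically onto $D(L)$, and likewise onto $D(K)$.
It is therefore the graph of an isomorphism $\varphi$, and
$q(\varphi x)=-q(x)$ because $q(M)\subseteq\af$.
\end{proof}

\begin{lemma}
Let $x_1,\ldots,x_\ell$ generate $D_\pp$, with $\ell=\ell_\pp$. Choose lifts
$q_i,b_{ij}\in F_\pp$ of $q(x_i),b(x_i,x_j)$, and let $W_\pp$ be $F_\pp^\ell$
with the form $\sum q_it_i^2+\sum_{i<j}b_{ij}t_it_j$. Then $W_\pp$ is regular
and carries a lattice $K$ with $D(K)\cong D_\pp$.
\end{lemma}

\begin{proof}
Let $P=\OO_\pp^\ell$ and let $K$ be the kernel of the map $P\to D_\pp$ given
by the $x_i$. This map preserves $q$ modulo $\af_\pp$. So
$q(K)\subseteq\af_\pp$ and, since $D_\pp$ is nondegenerate,
$K=\{x\in P\mid b(x,P)\subseteq\af_\pp\}$. As $\ell$ is minimal,
$K\subseteq\pp P$.

Suppose that $x\in W_\pp\setminus P$ and $b(x,P)\subseteq\af_\pp$. For some
$k>0$ we have $\pi^kx\in P\setminus\pp P$. But $\pi^kx\in K$, a contradiction.
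Hence $K=\{x\in W_\pp\mid b(x,P)\subseteq\af_\pp\}$. In particular the radical
of $W_\pp$ is zero, and $K^\#=P$.
\end{proof}

\subsection{Products of Weil indices}

Consider a family $(V_v)$ of $n$-dimensional spaces, one over each $F_v$,
such that almost every $V_\pp$ has a diagonal form with unit coefficients. For
$\lambda\in F^\times$ put
\[
\Gamma(\lambda)=\prod_v\gamma_v(V_v(\lambda)).
\]
Almost all factors are 1, by (W3).

\begin{lemma}
(i) $\Gamma(a\lambda)=\Gamma(\lambda)\prod_v(a,dV_v)_v$ for
$a,\lambda\in F^\times$.

(ii) Suppose that there is $d\in F^\times$ with $dV_v=d$ for all $v$. Then
$\Gamma(\lambda)=\pm1$ does not depend on $\lambda$, and it is $1$ iff the
$V_v$ are the localizations of a space over $F$.

(iii) For $\mu\in F_\pp^\times$ we have
$\gamma_\pp([\mu,-\mu\Delta])=(-1)^{\ord_\pp(\mu\dd)}$.
\end{lemma}

\begin{proof}
Write $\gamma(a)=\gamma_v([a])$. By (W2),
$\gamma(a)\gamma(a')=\gamma(1)\gamma(aa')(a,a')_v$. For
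$V=[a_1,\ldots,a_n]$ this gives
\[
\gamma_v(V(a))=\gamma_v(V)\Big(\frac{\gamma(a)}{\gamma(1)}\Big)^n(a,dV)_v,
\qquad
\gamma_v(V)=\gamma(1)^{n-1}\gamma(dV)\prod_{i<j}(a_i,a_j)_v.
\]
The first formula, (W4) and Hilbert reciprocity give (i), and hence the
independence of $\lambda$ in (ii). The second formula and (W4) show that in
(ii) the number $\Gamma(1)$ is the product of the Hasse symbols of the $V_v$.
The rest of (ii) is then the existence theorem for spaces with given
localizations [OM, 72:1].

For (iii), note that $[\mu,-\mu\Delta]$ is the space of $A(\mu)$. If
$\ord_\pp(\mu\dd)$ is even, it carries a module $\Lambda$ as in (W3) with
$\Lambda'=\Lambda$, so its index is 1. If $\mu$ is replaced by $\pi\mu$, the
Witt class changes by a multiple of $[1,-\Delta,-\pi,\pi\Delta]$ by a scalar.
This is the anisotropic quaternary space, whose index is $-1$ by (W2).
\end{proof}

\subsection{Determinants with given local classes}

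Let $T$ be a finite set of primes. Put $U_v=F_v^{\times2}$ if $v$ is infinite
or $v\in T$, and $U_\pp=\{1,\Delta\}F_\pp^{\times2}$ if $\pp\notin T$.

\begin{definition}
We denote by $C_T$ the quotient of $\Cl$ by the squares and the classes of
the primes in $T$, and we put
\begin{align*}
\Sel_T&=\{a\in F^\times/F^{\times2}\mid\ord_\pp a\text{ is even for all }
\pp\notin T\},\\
H_T&=\{h\in F^\times/F^{\times2}\mid h\in U_v\text{ for all }v\}.
\end{align*}
\end{definition}

These three groups are finite. We have $h\in H_T$ iff $F(\sqrt h)/F$ is
unramified and splits at $T$ and at infinity. Put $\chi_h(\pp)=1$ if
$h\in F_\pp^{\times2}$ and $\chi_h(\pp)=-1$ otherwise. By class field theory,
$h\mapsto\chi_h$ identifies $H_T$ with the character group of $C_T$.

\begin{lemma}
Let $(d_v)$ be an idele. There is $d\in F^\times$ with $d\in d_vU_v$ for all
$v$ iff $\prod_v(a,d_v)_v=1$ for all $a\in\Sel_T$. The square classes of such
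$d$ then form a coset of $H_T$.
\end{lemma}

\begin{proof}
Let $J$ be the idele group. The group $J/F^\times J^2$ is compact, and its
characters are the maps $x\mapsto\prod_v(a,x_v)_v$ with
$a\in F^\times/F^{\times2}$. The element $d$ exists iff the class of $(d_v)$
lies in the image of $\prod_{\pp\notin T}\{1,\Delta\}\OO_\pp^{\times2}$. This
image is compact,hence closed. A character is trivial on it iff $(a,\Delta)_\pp=1$ for all
$\pp\notin T$, that is, iff $a\in\Sel_T$. The first statement follows by
duality, and the second from the definition of $H_T$.
\end{proof}

\section{Main theorem}

Throughout this section $D$ is a finite quadratic module, $n\ge1$, and $s$ is
a signature of rank $n$. For $\lambda\in F^\times$ we put
\[
\sigma(\lambda)=\sum_{v\text{ real}}\sgn_v(\lambda)s_v .
\]

\begin{definition}
A prime $\pp$ is \emph{rigid} for $(D,n)$ if $\ell_\pp=n$ and $\pp\,q(x)=0$
for every $x\in D$ with $\pp x=0$. From now on $T$ is the set of rigid primes.
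\end{definition}

If $\pp$ is not dyadic, the second condition is automatic, as
$2q(x)=b(x,x)$.

\begin{definition}
Suppose that $\ell_\pp\le n$ for all $\pp$. Let $V_\pp$ be the
$n$-dimensional space obtained from the space $W_\pp$ of Lemma 1.2 by adding
hyperbolic planes and, if $n-\ell_\pp$ is odd, the line $[c_\pp]$. For
infinite $v$ let $V_v$ be the $n$-dimensional space over $F_v$, of signature
$s_v$ if $v$ is real. We put $d_v=dV_v$.
\end{definition}

\begin{theorem}
There is a lattice $L$ of rank $n$ and signature $s$ with $D(L)\cong D$ iff
the following conditions hold.

(i) $\ell_\pp\le n$ for every $\pp$, and $\ell_\pp\equiv n\pmod2$ for every
dyadic $\pp$.

(ii) $\prod_v(a,d_v)_v=1$ for every $a\in\Sel_T$.

(iii) $\prod_\pp\gamma_\pp(V_\pp(\lambda))=e(\sigma(\lambda)/8)$ for every
$\lambda\in F^\times$ such that $\ord_\pp(\lambda\af\dd)$ is even for all
$\pp\notin T$.

When they hold, these lattices form exactly $|C_T/\langle\af\rangle|$ genera,
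and two of them are in the same genus iff they have the same determinant.
\end{theorem}

The elements $\lambda$ in (iii) exist iff $\af$ is trivial in $C_T$, and then
their square classes form a coset of $\Sel_T$. So, by Lemma 1.3(i), once (ii)
is known it is enough to check (iii) for one $\lambda$.

\subsection*{The conditions in terms of Gauss sums}

\begin{definition}
An element $\lambda\in F^\times$ is \emph{admissible} if
$\lambda\af\dd=\bb^2\tf$, where $\bb$ is an integral ideal prime to the
annihilator of $D$ and $\tf$ is a product, possibly empty, of distinct primes
with $\ell_\pp=n$. For such $\lambda$ we put
\[
G(\lambda)=\sum_{x\in D}e\big(\Tr_{F/\QQ}(\lambda q(x))\big).
\]
\end{definition}

\begin{theorem}
Suppose that $\af$ is a square in $\Cl$, for instance $\af=\OO$ or
$\af=\dd^{-1}$. There is a lattice of rank $n$, signature $s$ and
discriminant form $D$ iff condition 2.1(i) holds and
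\[
e(-\sigma(\lambda)/8)\,G(\lambda)
\]
is a nonnegative real number for every admissible $\lambda$.
\end{theorem}

The admissible elements lie in finitely many square classes, and the proof
shows that one from each class suffices.

\begin{remark}
Let $F=\QQ$ and $\af=\ZZ$. The condition for $\lambda=1$ is Milgram's
formula. The condition for $\lambda=p$, where $\ell_p=n$, takes the place of
Nikulin's determinant condition at $p$, and $G(2)=0$ is the case in which he
imposes no such condition at 2.

Other fields behave differently in two ways. Units and ideal classes of order
2 impose conditions however large $n$ is. In the other direction, a rigid
prime need not impose any: if $T=\{\pp\}$ and $\pp$ is not a square in $\Cl$,
then $\Sel_T=\Sel_\emptyset$.
\end{remark}

\section{The local case}

In this section all lattices are over $\OO_\pp$. After scaling by
$c_\pp^{-1}$ we may assume in the proofs that $\af_\pp=\OO_\pp$.

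\begin{lemma}
There is a lattice $L$ of rank $n$ with $D(L)\cong D_\pp$ iff
$\ell_\pp\le n$ and, in the dyadic case, $\ell_\pp\equiv n\pmod2$. If so,
$V_\pp$ carries such a lattice. For any such $L$, the prime $\pp$ is rigid iff
$q(L)\subseteq\pp\af_\pp$.
\end{lemma}

\begin{proof}
The module $D(L)$ is the cokernel of a Gram matrix of $b$. So the form
induced by $b$ on $L/\pp L$ has rank $n-\ell_\pp$. In the dyadic case this
form is alternating, and its rank is even. Conversely, add to the lattice of
Lemma 1.2 copies of $H$ and, if $n-\ell_\pp$ is odd, the lattice with form
$x^2$. The latter is unimodular when $\pp$ is not dyadic.

If $q(L)\subseteq\pp$ then $b(L,L)\subseteq\pp$, so $\ell_\pp=n$. When
$\ell_\pp=n$, the elements of $D(L)$ killed by $\pp$ are those of
$\pi^{-1}L/L$. Then $\pp$ is rigid iff $q(\pi^{-1}L)\subseteq\pp^{-1}$, that
is, iff $q(L)\subseteq\pp$.
\end{proof}

\begin{proposition}
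Let $L,L'$ be lattices of rank $n$ and let $\varphi:D(L)\to D(L')$ be an
isometry. Exactly one of the following holds.

(a) $dL'=dL$, and $\varphi$ is induced by an isometry $L\to L'$.

(b) $dL'=\Delta\,dL$, and the Witt classes of $F_\pp L$ and $F_\pp L'$ differ
by $[c_\pp,-c_\pp\Delta]$.

For a given $L$, case (b) occurs for some $L'$ iff
$q(L)\not\subseteq\pp\af_\pp$.
\end{proposition}

\begin{proof}
By Lemma 1.1, gluing $L$ to $L'(-1)$ along $\varphi$ gives a unimodular
lattice $M_\varphi$, and gluing $L$ to $L(-1)$ along the identity gives a
unimodular lattice $M_1$. Both have rank $2n$. The space of $M_1$ is
hyperbolic, so $M_1\cong H^n$ by (K1).

Suppose that $M_\varphi\cong H^n$. Since $L$ is a direct summand of both
$M_1$ and $M_\varphi$, there is by (K2) an isometry $M_1\to M_\varphi$ which
is the identity on $L$. On the orthogonal complements it gives an isometry
$\tau:L\to L'$. It carries the graph of the identity onto the graph of
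$\varphi$, so $\tau$ induces $\varphi$. This is (a). Otherwise
$M_\varphi\cong H^{n-1}\perp A$. As $M_\varphi$ spans
$F_\pp L\perp F_\pp L'(-1)$, we get (b).

If $q(L)\subseteq\pp$, then $L/\pp L$ is a totally singular subspace of
$M_\varphi/\pp M_\varphi$ of dimension $n$. By (K1) we are in case (a).

Finally, suppose that $x\in L$ and $q(x)$ is a unit. Define a new form on
$F_\pp L$ by
\[
q'(y)=q(y)-\rho\,q(x)^{-1}b(x,y)^2 .
\]
It agrees with $q$ on $x^\perp$, it keeps $x$ orthogonal to $x^\perp$, and
$q'(x)=\Delta q(x)$. So its determinant is $\Delta\,dL$. On $L^\#$ we have
$q'\equiv q\pmod{\OO_\pp}$. Hence $q'(L)\subseteq\OO_\pp$, and $L^\#$ is
contained in the dual of $L$ with respect to $q'$. The two are equal, because
the two Gram determinants of $L$ differ by a unit. Thus $L'=(L,q')$ has the
same discriminant form as $L$, and we are in case (b).
\end{proof}

\begin{corollary}
Assume 2.1(i). If $\pp\in T$ there is one isometry class of lattices of rank
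$n$ with discriminant form $D_\pp$, and it lies on $V_\pp$. If $\pp\notin T$
there are two. One lies on $V_\pp$ and the other on a space $V_\pp^*$ such
that $dV_\pp^*=\Delta d_\pp$ and
\begin{equation}\label{twin}
\gamma_\pp(V_\pp^*(\lambda))=(-1)^{\ord_\pp(\lambda\af\dd)}
\gamma_\pp(V_\pp(\lambda))\qquad(\lambda\in F_\pp^\times).
\end{equation}
\end{corollary}

\begin{proof}
Combine Lemma 3.1, Proposition 3.2 and Lemma 1.3(iii).
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem 2.1}

Condition (i) is necessary by Lemma 3.1, so we assume it. Call a family
$(V'_v)$ \emph{allowed} if $V'_v\cong V_v$ for $v$ infinite or in $T$, and
$V'_\pp\cong V_\pp$ or $V_\pp^*$ for $\pp\notin T$.

By Corollary 3.3, the space of a lattice with the required invariants has an
allowed family of localizations. Conversely, let $V$ be a space over $F$ whose
localizations are allowed. Any finitely generated $\OO$-module spanning $V$ is
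unimodular at almost all primes. By [OM, 81:14] we can change it at finitely
many primes so as to get a lattice with discriminant form $D$. By Proposition
3.2 all such lattices on $V$ lie in one genus. So, by the Hasse--Minkowski
theorem, the genera to be counted correspond bijectively to the allowed
families that come from a space over $F$.

An allowed family is determined by its determinants, and these can be any
square classes in the sets $d_vU_v$. Let $X$ be the set of
$d\in F^\times/F^{\times2}$ with $d\in d_vU_v$ for all $v$. By Lemma 1.4, $X$
is nonempty iff (ii) holds, and it is then a coset of $H_T$. In particular
(ii) is necessary, and we now assume it too.

For $d\in X$ let $(V_v^d)$ be the allowed family with determinant $d$. Almost
all its members carry a unimodular lattice, so Lemma 1.3 applies to it. It
comes from a space over $F$ iff the sign
\[
\varepsilon(d)=\prod_v\gamma_v(V_v^d(\lambda)),
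\]
which does not depend on $\lambda$, equals 1. Thus the genera correspond,
through their determinants, to the $d\in X$ with $\varepsilon(d)=1$.

Suppose first that $\af$ is trivial in $C_T$. Then so is $\af\dd$, and there
are elements $\lambda$ as in (iii). For each of them, \eqref{twin} and (W1)
give
\[
\varepsilon(d)=\prod_v\gamma_v(V_v(\lambda))
=e(-\sigma(\lambda)/8)\prod_\pp\gamma_\pp(V_\pp(\lambda))
\]
for all $d\in X$. So there is no lattice if (iii) fails, and there are
$|H_T|=|C_T|$ genera if it holds.

Suppose now that $\af$, and hence $\af\dd$, is not trivial in $C_T$. Then
(iii) is vacuous. For $h\in H_T$ the families $(V_v^d)$ and $(V_v^{dh})$
differ exactly at the primes with $\chi_h(\pp)=-1$. By \eqref{twin} with
$\lambda=1$,
\[
\varepsilon(dh)=\chi_h(\af\dd)\,\varepsilon(d).
\]
The character $h\mapsto\chi_h(\af\dd)$ is not trivial. So $\varepsilon(d)=1$
for exactly half of the $d\in X$, and there are $|C_T|/2$ genera. \qed

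\subsection{Proof of Theorem 2.2}

Again we may assume 2.1(i). Let $\lambda$ be admissible, with
$\lambda\af\dd=\bb^2\tf$, and let $L_\pp$ be a lattice on $V_\pp$ with
discriminant form $D_\pp$. We have $G(\lambda)=\prod_\pp G_\pp$, where
\[
G_\pp=\sum_{x\in L_\pp^\#/L_\pp}\psi_\pp(\lambda q(x)).
\]
We compare $G_\pp$ with $\gamma_\pp(V_\pp(\lambda))$ by applying (W3) to the
form $\lambda q$. There are three cases.

1. $\pp\nmid\tf$. If $\pp\nmid\bb$, take $\Lambda=L_\pp$, so that
$\Lambda'=L_\pp^\#$. If $\pp\mid\bb$, then $D_\pp=0$, and we take
$\Lambda=\bb^{-1}L_\pp=\Lambda'$. In both cases $G_\pp$ is a positive multiple
of $\gamma_\pp(V_\pp(\lambda))$.

2. $\pp\mid\tf$ and $\pp\in T$. Then $\pp\nmid\bb$, so
$\lambda\af_\pp=\pp\dd_\pp^{-1}$. Take $\Lambda=\pi^{-1}L_\pp$. By Lemma 3.1
we have $\lambda q(\Lambda)\subseteq\dd_\pp^{-1}$, and $\Lambda'=L_\pp^\#$. So
$G_\pp$ is again a positive multiple of $\gamma_\pp(V_\pp(\lambda))$.

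3. $\pp\mid\tf$ and $\pp\notin T$. Then $\pp$ is dyadic. By Lemma 3.1 there is
$y\in\pi^{-1}L_\pp\subseteq L_\pp^\#$ such that $\lambda q(y)$ generates
$\pp^{-1}\dd_\pp^{-1}$. Every element of the residue field is a square, so
after multiplying $y$ by a unit we have $\psi_\pp(\lambda q(y))\ne1$. As
$\lambda b(y,L_\pp^\#)\subseteq\dd_\pp^{-1}$, the substitution $x\mapsto x+y$
multiplies $G_\pp$ by this number. Hence $G_\pp=0$.

Let $\Gamma$ be the function of \S1.2 for the family $(V_v)$. We have shown
that $e(-\sigma(\lambda)/8)G(\lambda)$ is a positive multiple of
$\Gamma(\lambda)$ if all primes dividing $\tf$ are rigid, and is 0 otherwise.
Every ideal class contains an integral ideal prime to the annihilator of $D$,
so every $\lambda$ as in 2.1(iii) becomes admissible after multiplication by a
square. The condition of the theorem is therefore equivalent to 2.1(iii).

Finally, $\af\dd$ is a square in $\Cl$, so the $\lambda$ in 2.1(iii) form a
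nonempty coset of $\Sel_T$. If $\Gamma=1$ on this coset, then 2.1(ii) follows
from Lemma 1.3(i). \qed

\subsection{The fields for which Wall's theorem holds}

The next statement does not involve the rank, so it belongs to the stable
theory considered in [L]. We include it as an illustration of the conditions.

\begin{corollary}
Every finite quadratic module is the discriminant form of a lattice iff $F$ is
totally real, has only one dyadic prime, and has odd narrow class number.
\end{corollary}

\begin{proof}
The group $\Sel_\emptyset$ is an extension of $\Cl[2]$ by
$\OO^\times/\OO^{\times2}$, so it has order $2^{r_1+r_2}|\Cl[2]|$, where $r_1$
and $r_2$ count the real and the complex places. Hence the sign map
$\Sel_\emptyset\to\{\pm1\}^{r_1}$ is injective iff $F$ is totally real of odd
narrow class number, and it is then bijective.

Suppose that there are two dyadic primes $\pp,\pp'$. The discriminant form of
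the $\OO_\pp$-lattice with form $c_\pp x^2$ has $\ell_\pp=1$ and
$\ell_{\pp'}=0$. So 2.1(i) fails for every $n$.

Suppose that $a\in\Sel_\emptyset$ is totally positive and not a square. Choose
a non-dyadic $\pp$ with $a\in\Delta F_\pp^{\times2}$, and let $D$ be the
discriminant form of the $\OO_\pp$-lattice with form $\pi c_\pp x^2$.
Condition 2.1(i) forces $n$ to be even. Then $(-1)^{n/2}d_v$ is a square at
all finite $v\ne\pp$ and has odd order at $\pp$. By Hilbert reciprocity
$\prod_v(a,d_v)_v=-1$, so 2.1(ii) fails.

Conversely, let $F$ be as in the statement and let $D$ be given. Choose
$n\ge3+\max\ell_\pp$ of the parity required by 2.1(i). Then $T=\emptyset$. The
character $a\mapsto\prod_\pp(a,d_\pp)_\pp$ of $\Sel_\emptyset$ equals
$\prod_{v\in Y}\sgn_v$ for some set $Y$ of real places. Put $s_v=n-2$ for
$v\in Y$ and $s_v=n$ otherwise. Then 2.1(ii) holds, and by \S4.1 the two sides
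of 2.1(iii) agree up to a sign independent of $\lambda$. If this sign is $-1$,
subtract 4 from one $s_v$.
\end{proof}

For example, let $F=\QQ(\sqrt3)$. The totally positive unit $2+\sqrt3$ is not
a square modulo $\sqrt3$. So no lattice over $\ZZ[\sqrt3]$, of any rank or
signature, has a discriminant form of order 3.

\section{The number of classes}

\subsection{Local spinor norms}

Let $\Omega_\pp=\{\pm1\}\times F_\pp^\times/F_\pp^{\times2}$. For a space $V$
over $F_\pp$ let $\Theta=(\det,\theta):O(V)\to\Omega_\pp$ be the homomorphism
with $\Theta(\tau_x)=(-1,q(x))$. For a lattice $L$ on $V$ put
\[
\widetilde O(L)=\{g\in O(V)\mid(g-1)L^\#\subseteq L\},\qquad
\Sigma(L)=\Theta(\widetilde O(L)).
\]
An element of $\widetilde O(L)$ maps $L^\#$ into itself and has determinant
$\pm1$. So $\widetilde O(L)$ is the kernel of $O(L)\to O(D(L))$. Over $\ZZ_p$
the groups $\Sigma(L)$ are computed in [MM] from normal forms. The following
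description holds over every $\OO_\pp$.

\begin{theorem}
Let $L$ be a lattice of rank $n$ over $\OO_\pp$, let $\ell$ be the least
number of generators of $D(L)$, and let $c=c_\pp$.

(i) If $\ell\le n-2$ then
$\Sigma(L)=\{(1,\eta),(-1,c\eta)\mid\eta\in\OO_\pp^\times\}$.

(ii) If $\ell\ge n-1$ then $L$ has a basis $u_1,\ldots,u_n$ with
$q(u_k)\in\pp c$ and $b(u_k,L)\subseteq\pp c$ for $k<n$. The group $\Sigma(L)$
is generated by the elements
\[
\big(1,\ 1+c^{-1}b(u_k,y)+c^{-2}q(u_k)q(y)\big)\qquad(k<n,\ y\in L),
\]
together with $(-1,q(u_n))$ if $q(u_n)\notin\pp c$.
\end{theorem}

By the local square theorem, in (ii) it is enough to take $y$ modulo
$4\pp L$.

\begin{proof}
Scaling by $c^{-1}$ preserves the spinor norms of rotations and divides the
other spinor norms by $c$. So we may assume that $c=1$.

(i) The form $b$ has rank at least 2 on $L/\pp L$. So $L$ contains a copy of
$H$ or of $A$, and it represents all units. If $x\in L$ and $q(x)$ is a unit
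then $\tau_x\in\widetilde O(L)$. This proves one inclusion. For the other, let
$g\in\widetilde O(L)$ and let $M_1$ be as in the proof of Proposition 3.2. As
$g$ is trivial on $D(L)$, its extension by the identity preserves
$M_1\perp H$. Now apply (K3).

(ii) If $\pp$ is not dyadic, the radical of $L/\pp L$ has codimension at most
1. If $\pp$ is dyadic, then $\ell=n$ and $b$ vanishes on $L/\pp L$, so that $q$
is there the square of a linear form. This gives the basis in both cases. Let
$u_1^*,\ldots,u_n^*$ be the dual basis of $L^\#$.

For $x,y\in L$ put $\nu(x,y)=1+b(x,y)+q(x)q(y)$, and suppose that this is a
unit. In the Clifford algebra we have
\[
(1+xy)(1+yx)=\nu(x,y),\qquad xyz-zxy=b(z,y)x-b(z,x)y
\]
for $z\in F_\pp L$. So conjugation by $1+xy$ is a rotation $\omega_{x,y}$ with
spinor norm $\nu(x,y)$, given by
\begin{equation}\label{rot}
\omega_{x,y}(z)=z+
\frac{b(z,y)\big((1+b(x,y))x-q(x)y\big)-b(z,x)\big(y+q(y)x\big)}{\nu(x,y)} .
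\end{equation}
In particular $\omega_{x,y}\in\widetilde O(L)$. Since $\nu(u_k,y)\in1+\pp$ for
$k<n$, all the elements listed in (ii) lie in $\Sigma(L)$.

Let $L_k=\OO_\pp u_k+\cdots+\OO_\pp u_n$, and let $O_k$ be the group of all
$g\in\widetilde O(L)$ with $(g-1)L^\#\subseteq L_k$. We claim that, for $k<n$,
the group $O_k$ is generated by $O_{k+1}$ and the $\omega_{u_k,y}$ with
$y\in L_{k+1}$. The latter lie in $O_k$ by \eqref{rot}.

Let $g\in O_k$ and write $gu_k^*=u_k^*+tu_k+y_0$, with $t\in\OO_\pp$ and
$y_0\in L_{k+1}$. The equation $q(gu_k^*)=q(u_k^*)$ reads
\[
tw+q(y_0)=0,\qquad\text{where }w=1+tq(u_k)+b(u_k,y_0)\in1+\pp .
\]
Put $y=-y_0/w$. Then $q(y)=-t/w$ and
\[
\nu(u_k,y)=\frac{w-b(u_k,y_0)-tq(u_k)}{w}=\frac1w .
\]
Since $b(u_k^*,y)=0$ and $b(u_k^*,u_k)=1$, formula \eqref{rot} gives
\[
\omega_{u_k,y}(u_k^*)=u_k^*-w\big(y+q(y)u_k\big)=gu_k^* .
\]
So $g'=\omega_{u_k,y}^{-1}g$ lies in $O_k$ and fixes $u_k^*$. It follows that
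$(g'-1)L^\#\subseteq L_k\cap(u_k^*)^\perp=L_{k+1}$, which proves the claim.

We have $O_1=\widetilde O(L)$, so it remains to find $O_n$. A nontrivial
isometry $g$ such that the image of $g-1$ lies in $F_\pp u_n$ is the symmetry
$\tau_{u_n}$. As $\tau_{u_n}u_n^*=u_n^*-q(u_n)^{-1}u_n$, this symmetry belongs
to $O_n$ iff $q(u_n)$ is a unit.
\end{proof}

\subsection{Indefinite lattices}

We return to lattices over $\OO$.

\begin{definition}
A \emph{marked lattice} is a pair $(L,\varphi)$, where $\varphi:D\to D(L)$ is
an isometry. For a lattice $L$ with $D(L)\cong D$, we denote by
$\widetilde h(L)$ the number of isomorphism classes of marked lattices in the
genus of $L$.
\end{definition}

Thus $\widetilde h(L)$ is the sum, over the classes $L'$ in the genus, of the
index of the image of $O(L')$ in $O(D(L'))$. It is 1 iff $L$ has class number
one and $O(L)\to O(D(L))$ is onto.

Let $V=FL$. Let $\mm$ be the set of real places where $V$ is definite, let
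$F_\mm$ be the group of elements of $F^\times$ that are positive at these
places, and let $\mu$ be a nonzero value of $q$ on $V$. We call $L$
\emph{indefinite} if some infinite place is not in $\mm$. Let $\Omega$ be the
restricted product of the $\Omega_\pp$ with respect to the subgroups
$\{\pm1\}\times\OO_\pp^\times/\OO_\pp^{\times2}$, and let $\Omega_F$ be its
subgroup formed by the diagonal elements $(1,a)$ and $(-1,\mu a)$ with
$a\in F_\mm$. With Theorem 5.1 available, the method of [MM] gives the answer
to problem 3.

\begin{theorem}
Let $L$ be indefinite of rank $n\ge3$. Then
\[
\widetilde h(L)=\Big[\Omega:\Omega_F\prod_\pp\Sigma(L_\pp)\Big],
\]
where the $\Sigma(L_\pp)$ are given by Theorem 5.1. If $\ell_\pp\le n-2$ for
all $\pp$, this is the order of the quotient of the ray class group modulo
$\mm$ by the squares and the class of $\mu\af$.
\end{theorem}

\begin{proof}
Fix a marking of $L$. Let $O_{\mathbb A}$ be the group of finite adeles of
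$O(V)$, and let $\widetilde O=\prod_\pp\widetilde O(L_\pp)$, which is an open
subgroup. By Proposition 3.2(a), $O_{\mathbb A}$ acts transitively on the
marked lattices on $V$, with stabilizer $\widetilde O$. So
$\widetilde h(L)=|O(V)\backslash O_{\mathbb A}/\widetilde O|$.

By [OM, 91:6] and Theorem 5.1(i), the map $\Theta:O_{\mathbb A}\to\Omega$ is
onto. By [OM, 101:8] we have $\Theta(O(V))=\Omega_F$. By strong approximation
[OM, 104:4], the kernel of $\Theta$ is contained in $O(V)\,g\widetilde Og^{-1}$
for every $g\in O_{\mathbb A}$. Hence $\Theta$ maps the set of double cosets
bijectively onto $\Omega/\Omega_F\prod\Sigma(L_\pp)$.

If $\ell_\pp\le n-2$, then $\Sigma(L_\pp)$ is the kernel of the homomorphism
$\Omega_\pp\to\ZZ/2\ZZ$ which sends $(1,a)$ to $\ord a$ and $(-1,a)$ to
$\ord(ac_\pp)$. If this holds for all $\pp$, then $\Omega/\prod\Sigma(L_\pp)$
is the group of fractional ideals modulo squares. The image of $\Omega_F$ in it
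consists of the ideals $a\OO$ and $a\mu\af$ with $a\in F_\mm$.
\end{proof}

\begin{corollary}
Suppose that $F$ has odd narrow class number. An indefinite lattice $L$ of
rank $n\ge3$, with $\ell_\pp\le n-2$ for all $\pp$, is determined by its rank,
signature and discriminant form, and $O(L)\to O(D(L))$ is onto.
\end{corollary}

\begin{proof}
There is one genus by Theorem 2.1, and $\widetilde h(L)=1$ by Theorem 5.2.
\end{proof}

\section{Primitive embeddings}

Let $L$ be a lattice of rank $r$ and signature $s'$. Let $m>r$ and let $s''$
be a signature of rank $m$. We use the notation of \S2 with
\[
D=D(L)(-1),\qquad n=m-r,\qquad s=s''-s'.
\]
We assume that $s$ is a signature of rank $n$, since otherwise there is no
embedding at some real place.

\begin{theorem}
(i) The lattice $L$ embeds primitively in a unimodular lattice of rank $m$ and
signature $s''$ iff $(D,n,s)$ satisfies conditions 2.1(i)--(iii). The
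isomorphism classes of such embeddings $L\to M$, with $M$ varying, correspond
bijectively to those of the marked lattices of rank $n$ and signature $s$.

(ii) Let $M$ be a given unimodular lattice of rank $m$ and signature $s''$.
Then $L$ embeds primitively in a lattice of the genus of $M$ iff
$\ell_\pp\le n$ for all $\pp$ and $dL\,dM\in d_\pp F_\pp^{\times2}$ for all
$\pp\in T$.
\end{theorem}

\begin{proof}
(i) Apply Lemma 1.1, with $K$ the orthogonal complement of $L$, and then
Theorem 2.1.

(ii) The orthogonal complement of $L$ has rank $n$, discriminant form $D$ and
determinant $dL\,dM$. So the conditions are necessary, by Lemma 3.1 and
Corollary 3.3.

Conversely, assume them. At a dyadic prime, Lemma 3.1 applied to $L$ and to
$M$ shows that $\ell_\pp\equiv r\pmod 2$ and that $m$ is even. So 2.1(i)
holds. For each $\pp$ choose a lattice $K_\pp$ on $V_\pp$ with discriminant
form $D_\pp$, and glue it to $L_\pp$. This gives a unimodular lattice
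$M'_\pp$ of rank $m$. By Proposition 3.2 its determinant is $dM$ or
$\Delta\,dM$. If $\pp\in T$ it is $dM$, by hypothesis. If $\pp\notin T$ we can
arrange this by taking $K_\pp$ on $V_\pp^*$ if necessary. Then
$M'_\pp\cong M_\pp$ for all $\pp$.

By the Hasse--Minkowski theorem, $FM\cong FL\perp W$ for some space $W$, and
$W_\pp\cong F_\pp K_\pp$ by Witt cancellation. As in \S4.1, the space $W$
carries a lattice with discriminant form $D$. Gluing it to $L$, we get a
unimodular lattice on $FM$ which contains $L$ primitively. By Proposition 3.2
it lies in the genus of $M$.
\end{proof}

When $n\ge3$ and $s$ is the signature of an indefinite lattice, the embeddings
in (i) are therefore counted by adding the numbers of Theorem 5.2 over the
$|C_T/\langle\af\rangle|$ genera of Theorem 2.1.

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[B] H. Boylan, Jacobi Forms, Finite Quadratic Modules and Weil Representations
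over Number Fields, Lecture Notes in Math. 2130, Springer (2015).

[BH] S. Brandhorst, T. Hofmann, Finite subgroups of automorphisms of K3
surfaces, Forum Math. Sigma 11 (2023).

[BGL] J. Brzezi\'nski, H. Granath, S. Lemurell, \'Etale lattices over
quadratic integers, manuscript, Chalmers University of Technology.

[D] A. H. Durfee, Bilinear and quadratic forms on torsion modules, Adv. Math.
25, 133--164 (1977).

[H] E. Hecke, Lectures on the Theory of Algebraic Numbers, Springer (1981).

[Ki] M. Kirschmer, Automorphisms of even unimodular lattices over number
fields, J. Number Theory 197, 121--134 (2019).

[Kn] M. Kneser, Quadratische Formen, Springer (2002).

[L] J. Lannes, Formes quadratiques d'enlacement sur l'anneau des entiers d'un
corps de nombres, Ann. Sci. \'Ecole Norm. Sup. (4) 8, 535--579 (1975).

[MM] R. Miranda, D. R. Morrison, Embeddings of Integral Quadratic Forms,
manuscript (2009).

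[N] V. V. Nikulin, Integral symmetric bilinear forms and some of their
applications, Math. USSR Izv. 14, 103--167 (1980).

[OM] O. T. O'Meara, Introduction to Quadratic Forms, Springer (1963).

[W1] C. T. C. Wall, Quadratic forms on finite groups, and related topics,
Topology 2, 281--298 (1963).

[W2] C. T. C. Wall, On the classification of hermitian forms I. Rings of
algebraic integers, Compositio Math. 22, 425--451 (1970).

[We] A. Weil, Sur certains groupes d'op\'erateurs unitaires, Acta Math. 111,
143--211 (1964).

[Z] X.-J. Zhu, Finite quadratic modules and lattices, arXiv:2110.06783 (2021).

\endgroup

\end{document}
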